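# Onset of non-locality in the Fermi problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study, without perturbation theory, the correlations that two causally disconnected detectors can draw from the vacuum in the Fermi problem. On a transmission line, negativity, geometric discord and connected correlations obey a bound that is independent of the coupling. Dipole-coupled atoms never violate the CHSH inequality outside the light cone. For arbitrary detectors, non-locality sets in after a finite delay: every Bell test of given size has a local model until a fixed fraction of the light-crossing time, and a CHSH violation becomes possible after a larger fixed fraction, still below one. Neither fraction depends on the distance or on the mass of the field. This settles the problem of Bell inequalities for long-range vacuum correlations.

## 1. Introduction

Fermi considered two atoms $A$ and $B$ at distance $r$, one excited and one in its ground state, coupled for a time $t$ to a field in its vacuum [1]. Can $B$ respond to $A$ before light has crossed the gap? After a long debate [2,3], the answer is known to be negative to all orders in the coupling [4,5]. The atoms may nevertheless become correlated at earlier times. Borrelli, Sabín, Adesso, Plastina and Maniscalco [6] computed these correlations to second order as functions of $\xi=\upsilon t/r$, where $\upsilon$ is the propagation speed. They found discord and connected correlations well before $\xi=1$ and, at very strong coupling, a violation of the CHSH inequality [7] around $\xi=1$.

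What is known about non-locality for $\xi<1$ is incomplete. At second order, spacelike detectors satisfy the CHSH inequality [8,9], although post-selection produces a violation at any distance [10]. Summers and Werner showed that the vacuum violates it maximally in touching regions [11], and explicit observables have been constructed recently [12,13]. For separated regions the vacuum remains entangled and distillable [14,15], and the known upper bounds reach the classical value only at infinite distance [11,16]. Whether a massive free field permits a violation between arbitrarily distant regions is Problem 12 of the Open Quantum Problems list [17]. To our knowledge it has remained open.

In this paper we obtain four exact results for $\xi<1$. No post-selection is allowed in any of them.

(i) On a transmission line, at any coupling, the negativity $N$, the geometric discord $D$ and the maximum connected correlation function $C$ satisfy
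$$N\le\sqrt D\le C\le\frac{1-\sqrt{1-\xi^2}}{1+\sqrt{1-\xi^2}}.\tag{1}$$

(ii) Dipole-coupled atoms satisfy the CHSH inequality at any coupling.

(iii) For every $n$ there is $\xi_n>0$ such that, for $\xi\le\xi_n$, every experiment with at most $n$ settings per side and $n$ outcomes per setting has a local hidden-variable model, whatever detectors are used. The number $\xi_n$ depends only on $n$ and the dimension of space.

(iv) For $\xi>\tanh 11$, suitable local measurements violate the CHSH inequality, for every mass and every distance.

The last two are the main results. They answer Problem 12 in both of its readings: violation survives at all distances if the regions may grow with their separation, and it disappears at a finite distance if they are bounded and fixed.

## 2. The Model

We set $\hbar=\upsilon=r=1$ and write $x=(x_1,x_\perp)\in\mathbb R^d$. The atoms sit at $x_A=(-\frac12,0)$ and $x_B=(\frac12,0)$, and $\phi$ is a free real scalar field of mass $m$. We treat two cases together:

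- the transmission line of [6], where $d=1$, $m=0$, the voltage is proportional to $\dot\phi$, and only derivatives of $\phi$ are observable;
- any $d\ge2$, with any $m\ge0$.

In the interaction picture the dipole coupling is
$$H_I(t')=\sum_{J=A,B}g_J(t')\,\sigma^x_J(t')\int\varrho_J(x-x_J)\,\dot\phi(t',x)\,d^dx .\tag{2}$$
The $g_J$ are arbitrary bounded functions vanishing for $|t'|>t/2$. The form factors $\varrho_J$ are smooth, even in $x_1$, and supported in $|x|<\ell/2$. We put $\xi=t+\ell$, which reduces to the variable of [6] for point-like atoms.

Atom $J$ then probes only the von Neumann algebra $\mathcal A_J$ of the double cone $|t'|+|x-x_J|<\xi/2$. For $\xi<1$ the two algebras commute, and the propagator factorizes as $U_AU_B$, with $U_J$ acting on atom $J$ and $\mathcal A_J$. For an initial product state such as $|eg0\rangle$, all joint probabilities therefore take the form
$$p(a,b|x,y)=\langle A_{a|x}B_{b|y}\rangle .\tag{3}$$
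Here $\langle\cdot\rangle$ is the vacuum expectation, $x,y$ label settings, and $A_{a|x}\in\mathcal A_A$, $B_{b|y}\in\mathcal A_B$ are *effects*, that is, operators between $0$ and $1$. By a *general detector* we mean any measurement with effects in $\mathcal A_J$.

The one-particle space is $L^2(d^dp/\omega)$, with $\omega=\sqrt{p^2+m^2}$. Up to normalization, the operator $\int(\alpha\phi+\beta\dot\phi)\,d^dx$ at $t'=0$ creates from the vacuum the wave function
$$f(p)=\hat\alpha(p)+i\omega\hat\beta(p),\qquad \hat\alpha(p)=\int\alpha(x)e^{-ipx}d^dx .$$
On the line we require $\int\alpha=0$. Real smooth data supported in $|x-x_J|<\xi/2$ give a real space $H_J$. The algebra $\mathcal A_J$ is generated by the operators $e^{i\phi[f]}$ with $f\in\overline{H_J}$, where $\phi[f]=a(f)+a^\dagger(f)$.

We also use complex data, and write $f_J$ for an element of $H_J+iH_J$. In the variables $z=\omega+p_1$ and $\tilde z=\omega-p_1$, the function $f=f_A+f_B$ extends holomorphically to the complex mass shell $z\tilde z=m^2+p_\perp^2$. It therefore determines its data. Let $S$ denote complex conjugation of the data, and put $\|f\|_S^2=\|f\|^2+\|Sf\|^2$.

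Boosts act by $(e^{isK}f)(z,\tilde z,p_\perp)=f(e^sz,e^{-s}\tilde z,p_\perp)$. We use the one-particle Bisognano–Wichmann theorem [18]. For data supported in $x_1<0$, this formula continues analytically to $0\le\operatorname{Im}s\le\pi$, and
$$e^{-\pi K}f=\Theta Sf,\qquad(\Theta f)(p_1,p_\perp)=\overline{f(p_1,-p_\perp)},\qquad\Theta K\Theta=-K.\tag{4}$$
For data supported in $x_1>0$ the same holds with $K$ replaced by $-K$.

Define $\Gamma f_A=e^{-\pi K/2}f_A$ and $\Gamma f_B=e^{\pi K/2}f_B$. Explicitly, with upper signs for $A$,
$$\Gamma f_J(p)=\int(\alpha\mp p_1\beta)\,e^{\pm\omega x_1-ip_\perp x_\perp}d^dx .\tag{5}$$
For $\xi\le\frac12$ we have
$$\langle f_A,f_B\rangle=\langle\Gamma f_A,\Gamma f_B\rangle,\qquad\|e^{\omega/4}\,\Gamma f_J\|\le\|f_J\|_S .\tag{6}$$
Indeed, (4) gives $\|\Gamma f_J\|^2\le\|f_J\|\,\|Sf_J\|$, and we apply this to the data translated by $\frac14$ towards the origin.

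## 3. Dynamics of Correlations

In this section we prove (1). Let $\vec x,\vec y$ be the Bloch vectors of the atoms, $T$ their correlation matrix, and $W=T-\vec x\,\vec y^{\,T}$. Then $C$ is the largest singular value of $W$.

### 3.1. Geometric discord and negativity

We use the normalization in which $N=D=1$ for a Bell state. The inequality $N\le\sqrt D$ is proved in [19], while for $\sqrt D\le C$ only a numerical check is quoted in [6]. The closed formula for $D$ given there can be written as
$$D=\tfrac12\min_{\hat e}\left(|P_{\hat e}\vec x|^2+\|P_{\hat e}T\|_2^2\right),$$
where $P_{\hat e}$ projects onto the plane orthogonal to $\hat e$. Choose $\hat e$ along $\vec x$. The first term vanishes, and $P_{\hat e}T=P_{\hat e}W$ has at most two non-zero singular values, each at most $C$. Hence $D\le C^2$.

### 3.2. Maximum connected correlation function

The last inequality in (1) is an application of conformal clustering, and we follow the method of [20]. By (3), $C=\langle XY\rangle$ for some self-adjoint $X\in\mathcal A_A$ and $Y\in\mathcal A_B$ with zero mean and variance at most one.

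Compactify the line by $x=\frac12\sqrt{1-\xi^2}\tan(\vartheta/2)$. The two intervals become antipodal arcs of length $\theta$, where $\sin(\theta/2)=\xi$. The conformal Hamiltonian $L$ has spectrum $\{0,1,2,\dots\}$, its kernel is the vacuum, and it rotates each chirality rigidly.

By locality, $\langle Xw^LY\rangle$ for $|w|\le1$ and $\langle Yw^{-L}X\rangle$ for $|w|\ge1$ agree on the arc $|\arg w|<\pi-\theta$. They form one holomorphic function on the sphere slit along the remaining arc. This function is bounded by one and vanishes at $0$ and $\infty$. The substitution
$$i\,\frac{1+w}{1-w}=\tfrac12\tan(\theta/2)\,(\zeta+\zeta^{-1})$$
maps the slit sphere to the unit disc. It sends $w=1$ to $\zeta=0$ and both zeros to the circle $|\zeta|=\tan(\theta/4)$. Dividing by the two Blaschke factors gives $C\le\tan^2(\theta/4)$, which is (1).

## 4. Non-locality

A finite Bell experiment has a local hidden-variable model exactly when the probabilities (3) are marginals of one distribution for the outcomes of all settings [21]. For two binary settings per side, the CHSH inequality can be written in the Clauser–Horne form [7]
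$$\langle A_1B_1\rangle\le\langle A_1(1-B_2)\rangle+\langle(1-A_2)B_1\rangle+\langle A_2B_2\rangle .\tag{7}$$

### 4.1. Dipole-coupled atoms

Let $\mathcal R$ be the unitary that reflects the field in the plane $x_1=-\frac12$. It fixes the vacuum and commutes with $U_A$, hence with all effects $A_{a|x}$ of the dipole-coupled atom. The effects $B'_{b|2}=\mathcal RB_{b|2}\mathcal R$ belong to a double cone centred at $x_1=-\frac32$, which is spacelike to both atoms. They satisfy $\langle A_{a|x}B'_{b|2}\rangle=\langle A_{a|x}B_{b|2}\rangle$.

We can now use the symmetric-extension argument of [22]. Take as hidden variable the pair $(b,b')$, with probability $\langle B_{b|1}B'_{b'|2}\rangle$. Side $B$ answers $b$ or $b'$ according to its setting, and side $A$ answers $a$ with probability
$$\langle A_{a|x}B_{b|1}B'_{b'|2}\rangle\big/\langle B_{b|1}B'_{b'|2}\rangle .$$
This is non-negative because the three effects commute, and the model reproduces (3). This proves (ii), even when $B$ is a general detector.

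### 4.2. General detectors at early times

General detectors have no reflection symmetry. Small correlations are not enough either, since (7) could be violated by very rare events. We need to control probabilities on a logarithmic scale.

We shall show that for every $\epsilon>0$ and all sufficiently small $\xi$, uniformly in $m$,
$$\left(\frac{p_0}{e}\right)^{\epsilon}\le\frac{\langle AB\rangle}{p_0}\le\left(\frac e{p_0}\right)^{\epsilon},\qquad p_0=\langle A\rangle\langle B\rangle,\tag{8}$$
for all effects $A\in\mathcal A_A$ and $B\in\mathcal A_B$ with $p_0>0$. For classical Gaussian variables, such inequalities follow from direct and reverse hypercontractivity [23]. Steps (a)–(c) prove (8) for the non-commuting local algebras, and step (d) derives (iii) from it.

**(a) A one-particle estimate.** Fix a small $\eta>0$. For complex $f=f_A+f_B$ put $M=\|f_A\|_S+\|f_B\|_S$. We claim that, for small $\xi$,
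$$|\Gamma f_J(p)|\le\gamma(p)\,\|f\|^{1-\eta}M^{\eta},\tag{9}$$
where $\gamma$ depends on $p$ only through $\omega$, and $\|\gamma\|\to0$ as $\xi\to0$, uniformly in $m$.

Since $\eta$ is arbitrary, it suffices to prove this with $12\eta$ in place of $\eta$. We treat $J=A$, the other case being symmetric. Constants $c$ depend only on $d$ and $\eta$, and those in exponents only on $d$. Normalize $M=1$ and choose the integer $\Lambda\ge1$ with $e^{-\Lambda}<\|f\|\le e^{1-\Lambda}$.

*High momenta.* The function $w(z)=\big(z/(z+8\Lambda)\big)^\Lambda$ is holomorphic and bounded by one for $\operatorname{Re}z\ge0$. On the real shell $z\le2\omega$, so
$$|w(\pm iz)|\,e^{-\omega/4}\le(z/8\Lambda)^\Lambda e^{-z/8}\le e^{-\Lambda}.$$
Let $P_\pm$ be the spectral projections of $K$ onto the two half-lines. By (6),
$$\|P_-wf_A\|\le\|e^{-\pi K/2}wf_A\|=\|w(iz)\Gamma f_A\|\le e^{-\Lambda},$$
and likewise $\|P_+wf_B\|\le e^{-\Lambda}$. Since $wf_A=P_-wf_A+P_+wf-P_+wf_B$, we get $\|wf_A\|\le5e^{-\Lambda}$. For $z\ge8\Lambda/\eta$ we have $w\ge e^{-\eta\Lambda}$, and therefore
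$$\|f_A\,1_{z\ge8\Lambda/\eta}\|\le5e^{-(1-\eta)\Lambda}.\tag{10}$$
The same argument applies with $\tilde z$ in place of $z$.

*Growth.* The function $F=e^{-ip_1/2}f_A$ has data $\alpha,\beta$ supported in $|x|<\xi/2$. On the part of the complex shell where $|z|,|\tilde z|,|p_\perp|\le R$, with $R\ge1$, it satisfies
$$|F|\le c\,\xi^{1/2}R\,e^{c\xi R}.\tag{11}$$
To see this, put $\hat\omega=\sqrt{m^2-\nabla^2}$. The normalization $M=1$ bounds $\|\hat\omega^{-1/2}\alpha\|_2$ and $\|\hat\omega^{1/2}\beta\|_2$, and the shell condition gives $m\le2R$.

The fractional Poincaré inequality on the unit ball gives $\|\beta\|_2\le c$, so $\omega\hat\beta$ satisfies (11) by the Cauchy–Schwarz inequality. Next, $\hat\alpha(p)=\int\alpha g$, where $g=\chi(x/\xi)e^{-ipx}$ and $\chi$ is a fixed smooth cutoff equal to one on $|x|\le\frac12$. Thus
$$|\hat\alpha(p)|^2\le c\,\|g\|_2\|\hat\omega g\|_2\le c\,\xi^d(R+\xi^{-1})e^{c\xi R},$$
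which suffices for $d\ge2$. On the line $\int\alpha=0$, so we may take $g=\chi(x/\xi)(e^{-ipx}-1)$, and the bound becomes $c\,\xi^2R^2e^{c\xi R}$.

*Continuation.* Fix a real momentum $p$ with energy $\omega$, and let $E=8\Lambda/\eta+2\omega$. Regard $F$ as a function of $(\zeta,q)$ through $z=E\zeta$, transverse momentum $Eq$, and $\tilde z=(m^2+E^2q^2)/z$. On the complex domain $\xi^{1/2}\le|\zeta|\le\xi^{-1/2}$, $|q_j|\le2$, equation (11) gives, for small $\xi$,
$$|F|\le cEe^{c\xi^{1/2}E}\le G:=c\,e^{\eta^2E}.$$

Since $d^dp/\omega=E^{d-1}d\zeta\,dq/\zeta$, equation (10) bounds the $L^2$ norm of $F$ on the real box $[1,2]\times[-1,1]^{d-1}$ by $ce^{-(1-\eta)\Lambda}$. Cauchy's estimates bound each Sobolev norm on this box by a multiple of $G$. The Gagliardo–Nirenberg inequality, with sufficiently many derivatives, then gives
$$\sup_{\rm box}|F|\le c\,e^{-(1-\eta)^2\Lambda}G^\eta .$$

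Now set $q=p_\perp/E$ and slit the $\zeta$-annulus along $[1,2]$. Seen from $|\zeta|=1$, its two boundary circles have harmonic measure $O(1/\log\xi^{-1})$, by comparison with the Green functions of the slit sphere with poles at $0$ and $\infty$. For small $\xi$ this is less than $\eta$. The two-constants theorem yields, on the circle $|z|=E$,
$$|F|\le c\,e^{-(1-3\eta)\Lambda}G\le c\,e^{-(1-11\eta)\Lambda}e^{\omega/4}.\tag{12}$$
The same bound holds on $|\tilde z|=E$.

These two circles bound the set $\{z\tilde z=m^2+p_\perp^2,\ |z|,|\tilde z|\le E\}$, which is an annulus or a pair of discs. By the maximum principle, (12) holds throughout this set. In particular it holds at the point $(iz,-i\tilde z)$ associated with $p$, where $|F|=e^{\omega/2}|\Gamma f_A(p)|$.

At that point (11) also gives $|F|\le c\,\xi^{1/2}e^{\omega/4}$. The geometric mean of the two bounds, with weights $1-\eta$ and $\eta$, yields
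$$|\Gamma f_A(p)|\le c\,\xi^{\eta/2}e^{-\omega/4}\,\|f\|^{1-12\eta}.$$
For $d\ge2$ the norm of $e^{-\omega/4}$ is bounded uniformly in $m$. On the line $F$ vanishes at the origin, so Schwarz's lemma improves the second bound by a factor $\min(1,\omega)$. The result then gains a factor $\min(1,\omega)^\eta$ and is again square integrable. This proves (9).

For real data, (9) applied to each $f_J$ separately, together with (6), gives $|\langle f_A,f_B\rangle|\le2\|\gamma\|^2\|f_A\|\|f_B\|$. Suppose $\|\gamma\|\le\frac12$. Then $\|f\|^2\ge\frac12(\|f_A\|^2+\|f_B\|^2)$ for real data. Splitting complex data into real and imaginary parts, we obtain
$$M\le2\|f\|_S .\tag{13}$$

**(b) Displacements.** Let $H$ be a finite-dimensional real subspace of any one-particle space, with $H\cap iH=0$. Let $S$ be the antilinear involution of $H+iH$ that fixes $H$. A real linear functional $u$ on $H$ defines a displaced state,
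$$\langle e^{i\phi[f]}\rangle_u=e^{iu(f)-\|f\|^2/2}.$$
We extend $u$ complex-linearly to $H+iH$.

We claim that there is a positive quadratic form $Q$ such that, for every effect $X$ in the algebra generated by $H$,
$$\langle X\rangle_u\le e^{Q(u)}\langle X\rangle^{1-2\eta},\qquad\langle X\rangle\le e^{Q(u)}\langle X\rangle_u^{1-2\eta}.\tag{14}$$
Moreover, with $c$ depending only on $\eta$,
$$|u(f)|\le\gamma_0\|f\|^{1-\eta}\|f\|_S^\eta\ \text{ on }H+iH\quad\Longrightarrow\quad Q(u)\le c\gamma_0^2 .\tag{15}$$
Equation (14) is a quantum analogue of Wang's Harnack inequality [24]. It is related to the Rényi divergences of coherent states studied in [25].

Write $S^\dagger S=e^{-\kappa}$ and $u(f)=\langle v,f\rangle$ with $v\in H+iH$. From $S^2=1$ we get $S\varphi(\kappa)S=\bar\varphi(-\kappa)$ for every function $\varphi$. For $0\le\operatorname{Re}s\le\frac12$ define
$$h_s=\frac{e^{s\kappa}-1}{2\sinh\eta\kappa}\,v .$$
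The coherent vector $e^{a^\dagger(h_s)}|0\rangle$ has squared norm $e^{\|h_s\|^2}$. After normalization it induces the displacement
$$u_s(f)=2\operatorname{Re}\langle h_s,f\rangle=u\!\left(\frac{e^{\bar s\kappa}-e^{-s\kappa}}{2\sinh\eta\kappa}f\right),\qquad f\in H .$$
Thus $u_s=0$ for imaginary $s$, while $u_\eta=u$.

Put $\mu(k)=e^{-\eta|k|}\max(1,e^{k/2})$ and $Q(u)=c\|\mu(\kappa)v\|^2$. For a suitable $c$ depending only on $\eta$, we have $\|h_s\|^2\le\big(\frac34+(\operatorname{Im}s)^2\big)Q(u)$. The holomorphic vector function
$$\Psi(s)=e^{Q(u)s^2/2}X^{1/2}e^{a^\dagger(h_s)}|0\rangle$$
therefore satisfies $\|\Psi(s)\|^2\le e^{Q(u)}\langle X\rangle_{u_s}$. This is at most $e^{Q(u)}$ on the whole strip, and at most $e^{Q(u)}\langle X\rangle$ on the imaginary axis. Since $\langle X\rangle_u\le\|\Psi(\eta)\|^2$, the three-lines theorem gives the first inequality in (14). Applying it to $-u$ and the displaced effect gives the second.

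For (15), let $v_j$ be the spectral component of $v$ with $\kappa\in[j,j+1)$. On that spectral subspace $\|Sf\|$ is comparable to $e^{-j/2}\|f\|$. Since $|u(Sf)|=|u(f)|$, we may apply the hypothesis to $f=v_j$ when $j<0$ and to $f=Sv_j$ when $j\ge0$. This gives
$$\|v_j\|\le c\gamma_0e^{\eta|j|/2}\quad(j<0),\qquad\|v_j\|\le c\gamma_0e^{-(1-\eta)j/2}\quad(j\ge0).$$
In both cases $\|\mu(\kappa)v_j\|\le c\gamma_0e^{-\eta|j|/2}$, and summing the squares proves (15).

**(c) Comparison with the product state.** Algebras of finitely many modes are strongly dense in $\mathcal A_J$. By Kaplansky's density theorem it is enough to prove (8), with uniform constants, when each $H_J$ is replaced by a finite-dimensional subspace. Let $H$ be the sum of these subspaces.

Let $u_\pm$ be centred Gaussian random functionals on $H$ with
$$\mathbb E\,u_\pm(f)^2=\tfrac12\|\Gamma f_A\pm\Gamma f_B\|^2 .$$
By (6),
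$$\|f\|^2+\mathbb E\,u_-(f)^2=\|f_A\|^2+\|f_B\|^2+\mathbb E\,u_+(f)^2 .$$
So the vacuum with noise $u_-$ has the same characteristic function as the product of its marginals with noise $u_+$. By separate normality in $A$ and $B$,
$$\mathbb E\,\langle AB\rangle_{u_-}=\mathbb E\big[\langle A\rangle_{u_+}\langle B\rangle_{u_+}\big]=:p' .$$

The product state is itself a Fock vacuum, for the vectors $f_A\oplus f_B$ in two copies of the one-particle space. Step (b) therefore applies to both states. Call the resulting forms $Q_-$ for the vacuum and $Q_+$ for the product state.

The covariance of $u_\pm$ is an integral over $p$ of the squares of two functionals, the real and imaginary parts of $\Gamma f_A(p)\pm\Gamma f_B(p)$. By (5), their complex-linear extensions are combinations of the values of $\Gamma f_J$ at $(p_1,p_\perp)$ and $(p_1,-p_\perp)$. By (9) they satisfy the hypothesis of (15), with $\gamma_0=c\gamma(p)$. For the vacuum this uses (13). For the product state it uses $\|f\|\le\sqrt2\|f_A\oplus f_B\|$ and $M\le\sqrt2\|f_A\oplus f_B\|_S$. Hence
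$$\mathbb E\,Q_\pm(u_\pm)\le\tau:=c\|\gamma\|^2 .$$
For $\tau\le\frac14$, diagonalizing the form gives $\mathbb E\,e^{Q_\pm(u_\pm)}\le(1-2\tau)^{-1/2}\le e^{2\tau}$.

We now average the first inequality in (14), and average the logarithm of the second using Jensen's inequality. With $\bar p$ equal to either $\langle AB\rangle$ or $p_0$, we find
$$p'\le e^{2\tau}\bar p^{\,1-2\eta},\qquad\bar p\le e^{\tau}p'^{\,1-2\eta}.$$
Eliminating $p'$,
$$\langle AB\rangle\le e^{3\tau}p_0^{(1-2\eta)^2},\qquad p_0\le e^{3\tau}\langle AB\rangle^{(1-2\eta)^2}.$$
Choosing first $\eta$ and then $\xi$ small proves (8).

**(d) The hidden-variable model.** Consider $n\ge2$ settings per side, each with at most $n$ outcomes, and discard outcomes of probability zero. Put
$$c_0=e^{-1}2^{-2n^2},\qquad p_*=\left(\frac{c_0}{2en^2}\right)^2 .$$
Choose $\epsilon\le1/(8n^2)$ with $(p_*^2/e)^\epsilon\ge1-1/(2n^2)$, and then $\xi_n$ such that (8) holds for $\xi\le\xi_n$. For a list of outcomes $(a_x,b_y)$, one for each setting, let $\Pi$ be the product of their individual probabilities, and let $R_{xy}=p(a_x,b_y)/[p(a_x)p(b_y)]$.

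As long as some outcome has probability below $p_*$, take the rarest outcome in the whole experiment and merge it with the likeliest outcome of the same setting. This stops after fewer than $2n^2$ mergers. Merged outcomes are again effects, so (8) holds at every stage. For the final experiment,
$$P=\Pi\Big[1+\sum_{x,y}(R_{xy}-1)\Big]$$
has the correct marginals, and (8) gives $P\ge\Pi/2$.

We now undo the mergers in reverse order. We show by induction that after $j$ steps there is a joint distribution with the correct marginals and
$$P\ge e^{-1}2^{-j}\,\Pi^{1+n\epsilon}.\tag{16}$$

Suppose the next step separates an outcome $a$, of probability $s<p_*$, from an outcome $a'$, of probability at least $1/n$. By symmetry, let both belong to a setting $x$ of $A$. All outcomes at this stage have probability at least $s$. Let $o$ list outcomes of the other settings, and let $\Pi'(o)\ge s^{2n}$ be the product of their probabilities. Define
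$$P(a,o)=s\prod_{x'\ne x}p(a_{x'})\prod_yp(b_y|a),\qquad P(a',o)=P_{\rm old}(a\cup a',o)-P(a,o),$$
and leave the other entries unchanged. These numbers have the required marginals.

Since $P(a,o)=s\Pi'\prod_yR_{xy}$, equation (8) gives
$$e^{-1}(s\Pi')^{1+n\epsilon}\le P(a,o)\le e\,s^{1-2n\epsilon}\Pi' .$$
The induction hypothesis gives
$$P_{\rm old}(a\cup a',o)\ge c_0(\Pi'/n)^{1+n\epsilon}\ge c_0n^{-2}s^{2n^2\epsilon}\Pi' .$$
Therefore $P(a,o)/P_{\rm old}(a\cup a',o)\le en^2s^{1/2}/c_0\le\frac12$, and (16) holds with $j+1$. When all mergers are undone, $P$ is a joint distribution for the original experiment. This proves (iii).

### 4.3. General detectors near the light cone

To prove (iv) we construct an approximate Hardy paradox [26] from displaced photon-counting measurements [27]. As in [11], the modes are built from the spectrum of the boost generator. Here they are placed at very high boost frequency, where the mass no longer matters.

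**The modes.** Let $\xi>\tanh11$ and $x_0=\frac12\sqrt{1-\xi^2}$, so that $\frac12(1-\xi)<x_0e^{\pm11}<\frac12(1+\xi)$. A small enough cube centred at $(-x_0,0)$ then stays in the double cone of $A$ under all boosts with $|s|\le11$.

Let $\alpha$ equal $\operatorname{sgn}(x_1+x_0)$ on this cube and zero elsewhere, and let $\psi$ be the unit vector proportional to $\hat\alpha$. By (4), its mirror image in the plane $x_1=0$ is $\psi'=\Theta\psi=e^{-\pi K}\psi$. For $|s|\le11$ we have $e^{isK}\psi\in\overline{H_A}$ and $e^{isK}\psi'\in\overline{H_B}$.

Let $\nu$ be the spectral measure of $K$ in $\psi$. Since $K=-i\omega\,\partial_{p_1}$ and $x_1\alpha$ has a jump,
$$\int k^2d\nu\;\propto\int\omega\,|\widehat{x_1\alpha}|^2d^dp=\infty .$$
Negative $k$ contribute a finite amount, because $\int e^{-2\pi k}d\nu=1$. Hence there are arbitrarily large integers $k_0$ with
$$\nu([k_0,k_0+1])\ge k_0^{-4}.\tag{17}$$
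We let $k_0\to\infty$ through these integers and put $\sigma=k_0/4\pi$ and $\delta=e^{-\pi^2\sigma}$. The signs $\lesssim$ and $\gtrsim$ ignore factors polynomial in $k_0$.

Consider the Gaussians $G_1(k)=e^{-(k-5\pi\sigma)^2/2\sigma}$ and $G_2(k)=e^{-(k-4\pi\sigma)^2/2\sigma}$. Completing the square gives
$$e^{-\pi k}G_1=\delta^{9/2}G_2,\qquad e^{-\pi k}G_2\le\delta^{7/2}.\tag{18}$$
Write $G_j(k)=\int\chi_j(s)e^{isk}ds$, and let $F_j$ be the same integral restricted to $|s|\le11$. Then $F_j$ is real, $|F_j|\le1$, and
$$|F_j-G_j|\le e^{-121\sigma/2}\le\delta^6 .\tag{19}$$

Define
$$a_j^\dagger=\frac1{Z_j}\int_{-11}^{11}\chi_j(s)\,\phi[e^{isK}\psi]\,ds,\qquad b_j^\dagger=\frac1{Z_j}\int_{-11}^{11}\chi_j(s)\,\phi[e^{-isK}\psi']\,ds,$$
where $Z_j^2=\|F_j(K)\psi\|^2-\|F_j(K)\psi'\|^2$. Then
$$Z_ja_j^\dagger|0\rangle=F_j(K)\psi,\qquad Z_jb_j|0\rangle=F_j(K)\psi',$$
and the reflection in $x_1=0$ exchanges $a_j$ and $b_j$.

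On $[k_0,k_0+1]$ we have $G_1\ge\delta^{1/2}$ and $G_2\ge\frac12$. Equations (17)–(19) thus give $\delta\lesssim Z_1^2\le1$ and $1\lesssim Z_2^2\le1$. In particular the definition makes sense, and $[a_j,a_j^\dagger]=[b_j,b_j^\dagger]=1$.

Put $\lambda=\delta^{9/2}Z_2/Z_1\lesssim\delta^4$. From (18) and (19),
$$\|b_1|0\rangle\|\lesssim\delta^4,\qquad\|b_2|0\rangle\|\lesssim\delta^{7/2},\qquad\|(b_1-\lambda a_2^\dagger)|0\rangle\|\lesssim\delta^{11/2},\tag{20}$$
and the same holds with $a$ and $b$ exchanged. Finally, (17) and (19) give
$$Z_1^2\langle a_1b_1\rangle\ge\int G_1^2e^{-\pi k}d\nu-2\delta^6\gtrsim\delta^5.\tag{21}$$

**The measurements.** Choose $\zeta\in\mathbb C$ with $\zeta^2=-\langle a_2b_2\rangle$, so that $|\zeta|^2\lesssim\delta^{7/2}$ by (20). Put
$$\tilde a_1=a_1+\lambda\bar\zeta,\qquad\tilde b_1=b_1+\lambda\bar\zeta,\qquad\tilde a_2=a_2+\zeta,\qquad\tilde b_2=b_2+\zeta .$$
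Let $A_j\in\mathcal A_A$ be the spectral projection for $\tilde a_j^\dagger\tilde a_j\ge1$, and define $B_j\in\mathcal A_B$ likewise. Then $A_j\le\tilde a_j^\dagger\tilde a_j$ and $\tilde a_jA_j=\tilde a_j$.

Since $(1-A_2)\tilde a_2^\dagger=0$, equation (20) gives
$$\langle(1-A_2)B_1\rangle\le\|(1-A_2)\tilde b_1|0\rangle\|^2\le\|(\tilde b_1-\lambda\tilde a_2^\dagger)|0\rangle\|^2\lesssim\delta^{11}.$$
The same bound holds for $\langle A_1(1-B_2)\rangle$.

The vector $\tilde a_2\tilde b_2|0\rangle$ has no vacuum component, by the choice of $\zeta$. Its one-particle component is $\zeta(a_2+b_2)|0\rangle$, and its two-particle component has norm at most $\sqrt2\,\|a_2|0\rangle\|\,\|b_2|0\rangle\|$. Therefore
$$\langle A_2B_2\rangle\le\|\tilde a_2\tilde b_2|0\rangle\|^2\lesssim\delta^{21/2}.$$

On the other hand, $\langle\tilde a_1\tilde b_1\rangle=\langle\tilde a_1\tilde b_1A_1B_1\rangle$, and $\|\tilde a_1^\dagger\tilde b_1^\dagger|0\rangle\|$ stays bounded by (20). The Cauchy–Schwarz inequality and (21) give
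$$\langle A_1B_1\rangle\gtrsim|\langle a_1b_1\rangle+\lambda^2\bar\zeta^2|^2\gtrsim\delta^{10}.$$
The left side of (7) is thus $\gtrsim\delta^{10}$, while the right side is $\lesssim\delta^{21/2}$. Since $\delta$ decreases exponentially with $k_0$, inequality (7) fails for large $k_0$. This proves (iv).

### 4.4. Results and Discussion

The algebras $\mathcal A_J$ grow with $\xi$. There is therefore a sharp onset $\xi_c$, below which no pair of detectors violates the CHSH inequality and above which some pair does. We have shown that, for every mass and distance,
$$0<\xi_2\le\xi_c\le\tanh11<1 .$$
Entanglement, by contrast, is available at every $\xi>0$ [14,15]. For $\xi\le\xi_2$, the post-selection used in [10] cannot be avoided by any improvement of the detectors.

At fixed $mr$, a violation for $\xi$ close enough to one already follows from [11] by approximation. What is new in (iv) is that the threshold does not depend on $mr$. Two double cones separated by an arbitrary gap exhibit a violation once their diameter exceeds $(e^{22}-1)/2$ times that gap. So do two opposite wedges at any distance. For two fixed bounded regions, moving them apart sends $\xi$ to zero, and by (iii) the largest CHSH value becomes exactly $2$ at a finite distance.

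## 5. Experimental implementation

Our results constrain the circuit-QED experiment proposed in [6] at any coupling and for any switching profile. At $\xi=\frac12$, for example, none of $N$, $\sqrt D$ and $C$ can exceed $7-4\sqrt3\simeq0.072$.

By (ii), two qubits coupled symmetrically to an open line in its vacuum cannot violate the CHSH inequality before the light-cone crossing. This also holds in any point-like limit of (2). A violation at $\xi<1$ in a truncated expansion is therefore an artefact of the approximation.

A genuine spacelike violation requires both detectors to distinguish left from right. The measurements of section 4.3 do so, but they are idealized and give an extremely small violation. We offer them as a proof of possibility, without a circuit design.

## 6. Concluding Remarks

We have replaced the second-order picture of non-locality in the Fermi problem by statements valid at every coupling. Dipole-coupled atoms satisfy the CHSH inequality throughout the spacelike region. General detectors can violate it there, but only after a finite fraction of the light-crossing time, and the bounds on this fraction do not depend on mass or distance.

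Two questions remain open. We have not evaluated $\xi_n$ or optimized the number $11$, so the value of $\xi_c$ is unknown. Also, our $\xi_n$ decreases with $n$, and we do not know whether a single hidden-variable model covers all measurements at some fixed $\xi>0$.
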